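\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\X}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the existence of SRB measures]{A Short Proof of the Existence of SRB Measures for Partially Hyperbolic Attractors in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SRB measure, Banach space, partial hyperbolicity, Hausdorff measure}
\pagestyle{plain}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lian, Liu and Lu: a partially hyperbolic attractor in a Banach space, with finite dimensional unstable directions, carries an SRB measure. The proof rests on a one-sided inequality for Hausdorff measure. It needs only Lipschitz unstable discs, which we construct, and it uses no foliated boxes, standard pairs or entropy.
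\end{abstract}
\maketitle

\section{Introduction}

An invariant measure of a smooth dynamical system is an SRB (Sinai--Ruelle--Bowen) measure when its conditional measures along unstable manifolds are absolutely continuous. In a dissipative system these measures take over the role that volume plays in a conservative one; see \cite{Y} and \cite{BDV} for background. For partially hyperbolic attractors in finite dimensions, the basic construction is that of Pesin and Sinai \cite{PS}: push forward the volume of an unstable disc, average over time, and take a weak* limit.

Eckmann and Ruelle \cite{ER} called for a version of this theory covering dissipative partial differential equations. SRB measures have since been found for periodically forced parabolic equations by Lu, Wang and Young \cite{LWY}, and for partially hyperbolic attractors by Lian, Liu and Lu, first in Hilbert spaces \cite{LLL1} and then in Banach spaces \cite{LLL2}. Our subject is the last result, Theorem \ref{T:Main} below. We keep its hypotheses and its conclusion, and simplify its proof.

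The difficulty is to show that absolute continuity along the leaves survives the weak* limit. We know of three ways to do this. One can follow densities on the plaques of a foliated box \cite{PS,BDV,LLL1,LLL2}. One can work in a compact space of standard pairs, as outlined for finite dimensions in \cite[Section 4.2]{CLP}. Or one can prove an entropy formula for the limit and then show that this formula forces absolute continuity; see \cite{CYZ,DGT} in finite dimensions, and \cite{BY,LMZ} for the second step in Banach spaces. All three need regularity of the tangent spaces of the leaves and of the Jacobian along them. The proof in \cite{LLL2}, the only one of Theorem \ref{T:Main} known to us, starts from a continuous family of $C^2$ unstable discs quoted from \cite{LL,LLL1}. It develops determinants with respect to piecewise continuous bases, discards the pieces of a disc that cross a box incompletely, and recovers the conditional measures from refining partitions with null boundaries.

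We pass to the limit in a weaker statement. Let $m$ be the Hausdorff measure of the unstable dimension, and let $p(G)$ be the supremum of $m(G\cap D)$ over all unstable discs $D$ of a fixed size. For one such disc $L$, a covering argument gives
\begin{equation}\label{E:Idea}
m(L\cap f^{-n}G)\le C\,p(G)\qquad\text{for all Borel sets $G$ and all $n\ge0$.}
\end{equation}
For open $G$ this bound is inherited by the limit measure $\mu$. It follows that $\mu$ vanishes on every Borel set which is $m$-null in each disc. The singular parts of the conditional measures are carried by one such set, so they vanish. This treats every subordinate partition directly, and no density is ever computed. Since Hausdorff measure is controlled by Lipschitz constants alone, we need neither the differentiability of the discs nor their continuous dependence on the base point. What we do need about them follows from one contraction mapping, and is proved here.

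The ingredients are classical. The measure $\mu$ is that of \cite{PS}. Lemma \ref{L:Discs} is Perron's method in a sequence space (compare \cite{I}), and Lemma \ref{L:Distortion} is a Lipschitz form of the usual bounded distortion estimate. Inequality \eqref{E:Idea} is modelled on R\'enyi's estimate for expanding interval maps \cite{Re}, and coverings of $f^nL$ by discs also occur in \cite{CLP}. Busemann--Hausdorff volume on unstable manifolds in Banach spaces is used in \cite{BY}, and leaf measures of Hausdorff type in \cite{CPZ}. For the ambient volume, vanishing on leafwise null sets is essentially the upper leafwise absolute continuity of Avila, Viana and Wilkinson; see \cite[Section 2.4]{VY}. Our contribution is to combine these ideas so that the machinery described above is not needed.

Section \ref{S:Setting} states the theorem and Section \ref{S:Proof} proves it. Appendix \ref{S:Appendix} recalls the textbook facts on Hausdorff measure that we use.

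\section{Settings and Main Results}\label{S:Setting}

The setting is that of \cite{LLL2}. We are given a $C^2$ map $f$ of a separable Banach space $(\X,|\cdot|)$ and a nonempty compact set $\Lambda=f\Lambda$, subject to three conditions:
\begin{itemize}
\item[C1)] $f$ is one-to-one;
\item[C2)] at each $x\in\Lambda$ the derivative $Df_x$ is one-to-one, and
$$\limsup_{n\to\infty}\tfrac1n\log\|Df^n_x\|_\kappa<0;$$
\item[C3)] $\Lambda=\bigcap_{n\ge0}f^nU$ for some open set $U\supset\Lambda$.
\end{itemize}
Here $\|T\|_\kappa$ is the infimum of the $\rho>0$ such that finitely many balls of radius $\rho$ cover the image of the unit ball under $T$. Note that $f|_\Lambda$ is a homeomorphism.

We write $y_{-j}=f^{-j}y$ when this point exists. For $x\in\Lambda$, the unstable set $W^u(x)$ consists of the $y\in\X$ for which all $y_{-j}$ exist and $|y_{-j}-x_{-j}|\to0$ exponentially fast.

The map $f|_\Lambda$ is {\bf partially hyperbolic} if there are $\lambda_0>0$ and a splitting $\X=E^u_x\oplus E^{cs}_x$, continuous in $x\in\Lambda$, with $E^u_x\neq\{0\}$, $Df_xE^u_x=E^u_{fx}$, $Df_xE^{cs}_x\subset E^{cs}_{fx}$ and
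$$
|Df_x\xi|\ge e^{\lambda_0}|\xi|\quad(\xi\in E^u_x),\qquad |Df_x\eta|\le|\eta|\quad(\eta\in E^{cs}_x).
$$
In this case $W^u(x)$ is an immersed manifold. Its charts are the local unstable manifolds of its points $y$, which are graphs over neighborhoods of $0$ in $E^u_y$ (see Lemma \ref{L:Discs}). A Lebesgue measure ${\rm Leb}_x$ on $W^u(x)$ is a measure which in each chart is equivalent to Haar measure on $E^u_y$.

\begin{definition}
Given a Borel probability measure $\mu$ on $\Lambda$, a measurable partition $\cP$ is {\it subordinate to the unstable manifolds} if, for $\mu$-a.e.\ $x$, the atom $\cP(x)$ is a subset of $W^u(x)$ and is a neighborhood of $x$ in the manifold topology of $W^u(x)$.
\end{definition}

\begin{definition}
An {\bf SRB measure} is an $f$-invariant Borel probability measure $\mu$ on $\Lambda$ whose conditional measures satisfy $\mu_x^{\cP}\ll{\rm Leb}_x$ for $\mu$-a.e.\ $x$, whenever $\cP$ is a measurable partition subordinate to the unstable manifolds.
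\end{definition}

\begin{theorem}[Lian, Liu and Lu \cite{LLL2}]\label{T:Main}
Assume C1)--C3), and let $f|_\Lambda$ be partially hyperbolic. Then $f$ has an SRB measure supported in $\Lambda$.
\end{theorem}

\begin{remark}\label{R:Reduction}
Conditions C2) and C3) are used only for (i) and (ii) below.
\begin{itemize}
\item[(i)] $W^u(x)\subset\Lambda$. Indeed, if $y\in W^u(x)$, there is $n$ with $y_{-j}\in U$ for all $j\ge n$. Then $y_{-n}\in\Lambda$ by C3), so $y\in\Lambda$.
\item[(ii)] $\dim E^u_x<\infty$. Otherwise the image of the unit ball under $Df^n_x$ contains the unit ball of the infinite dimensional space $E^u_{f^nx}$. Riesz's lemma then gives $\|Df^n_x\|_\kappa\ge\frac14$ for all $n$, contrary to C2).
\item[(iii)] The function $\dim E^u_x$ is invariant and locally constant. Its level sets are therefore compact, invariant and at positive distance from one another, so each contains the unstable sets of its points. Restricting to one of them, we assume that $\dim E^u_x=k\ge1$ is constant.
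\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

\subsection{Lipschitz unstable discs}

Let $\pi^u_x,\pi^{cs}_x$ be the projections of the splitting, and let $E^u_x(s)$ be the closed $s$-ball about $0$ in $E^u_x$. Put
$$
|v|_x=\max\{|\pi^u_xv|,|\pi^{cs}_xv|\},\qquad R_x(v)=f(x+v)-f(x)-Df_xv .
$$
By compactness, the projections are uniformly bounded and $D^2f$ is bounded on a uniform neighborhood of $\Lambda$. So there is $M\ge1$ such that, for all $x\in\Lambda$, we have $\frac12|v|\le|v|_x\le M|v|$ and
\begin{equation}\label{E:Remainder}
|R_x(v)-R_x(w)|_{fx}\le Ms\,|v-w|_x\qquad\text{if }|v|_x,|w|_x\le s\le 1/M .
\end{equation}
When $x$ is fixed we write $A_j=Df_{x_{-j}}$ and $R_j=R_{x_{-j}}$. By $A_j^{-1}$ we mean the inverse of $A_j:E^u_{x_{-j}}\to E^u_{x_{-j+1}}$, whose norm is at most $e^{-\lambda_0}$.

Fix $\theta\in(e^{-\lambda_0},1)$. For points of $\Lambda$ define
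$$
d(y,z)=\sup_{j\ge0}\theta^{-j}|y_{-j}-z_{-j}|,\qquad D(x,s)=\{y\in\Lambda: d(x,y)\le s\}.
$$
Then $d$ is a metric with values in $[0,\infty]$, and $f^{-n}D(x,s)\subset D(x_{-n},\theta^ns)$. As a supremum of continuous functions, $d$ is lower semicontinuous on $\Lambda\times\Lambda$. In particular the sets $D(x,s)$, which we call {\it discs}, are compact.

\begin{lemma}\label{L:Discs}
There is $r\in(0,M^{-2}]$ such that, for every $x\in\Lambda$,
\begin{itemize}
\item[(1)] $|y-z|_x=|\pi^u_x(y-z)|$ for all $y,z\in D(x,2r)$;
\item[(2)] $\pi^u_x(D(x,s)-x)\supset E^u_x(s/2)$ for $0<s\le2r$;
\item[(3)] $W^u(x)=\bigcup_{n\ge0}f^nD(x_{-n},r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\delta\in(0,1/M]$ so small that
$$q:=\max\{e^{-\lambda_0}(\theta^{-1}+M\delta),\ \theta(1+M\delta)\}<1,$$
and let $r=\delta/(2M)$. Let $\cB(\theta,\delta)$ be the complete metric space of sequences $v=(v_j)_{j\ge0}$ in $\X$ with $\|v\|:=\sup_j\theta^{-j}|v_j|_{x_{-j}}\le\delta$. The points $x_{-j}+v_j$ form a backward orbit exactly when $v_{j-1}=A_jv_j+R_j(v_j)$ for all $j\ge1$. Let $\xi\in E^u_x(\delta)$, and denote components in the splitting by superscripts. The orbit equations, together with $v_0^u=\xi$, say that $v$ is fixed by the map $T_\xi$ given by $(T_\xi v)^u_0=\xi$ and
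$$
(T_\xi v)^u_j=A_j^{-1}\big(v^u_{j-1}-R_j(v_j)^u\big),\qquad
(T_\xi v)^{cs}_{j-1}=A_jv^{cs}_j+R_j(v_j)^{cs}\qquad(j\ge1).
$$
By \eqref{E:Remainder}, replacing $v$ by $w$ changes these two expressions by at most $e^{-\lambda_0}(\theta^{j-1}+M\delta\theta^j)\|v-w\|$ and $(1+M\delta)\theta^j\|v-w\|$ respectively. Hence
$$
\|T_\xi v-T_\eta w\|\le\max\{|\xi-\eta|,\ q\|v-w\|\}.
$$
Since $T_00=0$, each $T_\xi$ is a contraction of $\cB(\theta,\delta)$ into itself. Its unique fixed point $v(\xi)$ satisfies $v(0)=0$ and $\|v(\xi)-v(\eta)\|\le|\xi-\eta|$.

If $y\in D(x,2r)$, then $(y_{-j}-x_{-j})_j$ lies in $\cB(\theta,\delta)$, so it equals $v(\pi^u_x(y-x))$. The last inequality now gives (1). Conversely, $x+v_0(\xi)$ lies in $W^u(x)\subset\Lambda$, and $d(x,x+v_0(\xi))\le2|\xi|$. This gives (2).

In (3) the inclusion $\supset$ is clear. Let $y\in W^u(x)$, so that $|y_{-j}-x_{-j}|=O(\sigma^j)$ for some $\sigma\in[\theta,1)$. The argument above also gives uniqueness of fixed points in $\cB(\sigma,\delta')$, for some $\delta'\le r/2$ independent of the base point. Take the base point $x_{-n}$, with $n$ so large that $w=(y_{-n-j}-x_{-n-j})_j$ lies in $\cB(\sigma,\delta')$. Then $v(w_0^u)$ lies there too, so $w=v(w_0^u)$ and $d(x_{-n},y_{-n})\le2\delta'\le r$.
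\end{proof}

Thus the discs $D(x,s)$, $0<s\le2r$, are Lipschitz graphs over neighborhoods of $0$ in $E^u_x$. They are the local unstable manifolds at $x$, and they form a neighborhood basis of $x$ in the manifold $W^u(x)$.

\subsection{Volume of preimages}

Let $m$ be the $k$-dimensional Hausdorff measure of $(\X,|\cdot|)$. Its elementary properties H1) and H2) are recalled in Appendix \ref{S:Appendix}. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $k,M,\theta,r$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

By Lemma \ref{L:Discs}(1), $\pi^u_x$ is bi-Lipschitz on $D(x,2r)$, uniformly in $x$. Together with Lemma \ref{L:Discs}(2), H1) and H2), this shows that for $S\subset D(x,2r)$ and $0<s\le 2r$,
\begin{equation}\label{E:Volume}
m(S)\asymp m(\pi^u_xS)\lesssim(\diam S)^k,\qquad m(D(x,s))\asymp s^k .
\end{equation}

\begin{lemma}\label{L:Distortion}
For every $x\in\Lambda$ and $n\ge0$ there is a number $a_n(x)>0$ such that $m(f^{-n}S)\asymp a_n(x)\,m(S)$ for all Borel sets $S\subset D(x,r)$.
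\end{lemma}

\begin{proof}
For $y,z\in S$ put $w_j=\pi^u_{x_{-j}}(y_{-j}-z_{-j})$. In the norm $|\cdot|_{x_{-j}}$, the points $y_{-j}$ and $z_{-j}$ are within $Mr\theta^j\le\theta^j/M$ of $x_{-j}$. So \eqref{E:Remainder} and Lemma \ref{L:Discs}(1) give, for $j\ge1$,
$$
|A_j^{-1}w_{j-1}-w_j|\le|w_{j-1}-A_jw_j|\le\theta^j|y_{-j}-z_{-j}|_{x_{-j}}=\theta^j|w_j| .
$$
Let $S_j=\pi^u_{x_{-j}}f^{-j}S$. We have shown that the map $\pi^u_{x_{-j}}y_{-j}\mapsto A_j^{-1}\pi^u_{x_{-j+1}}y_{-j+1}$, from $S_j$ onto $A_j^{-1}S_{j-1}$, changes distances by factors between $1-\theta^j$ and $1+\theta^j$. By H2), the linear map $A_j^{-1}$ multiplies $m$ by a constant $b_j>0$. Hence, by H1),
$$
(1-\theta^j)^k\,m(S_j)\le b_j\,m(S_{j-1})\le(1+\theta^j)^k\,m(S_j).
$$
The products $\prod_{j\ge1}(1\pm\theta^j)$ are finite and positive, so $m(S_n)\asymp b_1\cdots b_n\,m(S_0)$. By \eqref{E:Volume}, we may take $a_n(x)=b_1\cdots b_n$.
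\end{proof}

For a Borel set $G\subset\Lambda$ define
$$
p(G)=\sup_{x\in\Lambda}m(G\cap D(x,r)).
$$

\begin{lemma}\label{L:Main}
Let $x\in\Lambda$, $L=D(x,r)$ and $n\ge0$. Then $f^nL$ is covered by countably many discs of radius $r$, and $m(L\cap f^{-n}G)\lesssim p(G)$ for every Borel set $G\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $f^nL$ whose points are at mutual $d$-distance greater than $r$. The sets $f^{-n}D(z,r/2)$, $z\in Z$, are pairwise disjoint and lie in $D(x,2r)$. By Lemma \ref{L:Distortion} and \eqref{E:Volume},
$$
\sum_{z\in Z}a_n(z)\asymp\sum_{z\in Z}m(f^{-n}D(z,r/2))\le m(D(x,2r))\lesssim1 .
$$
In particular $Z$ is countable. By maximality, the discs $D(z,r)$, $z\in Z$, cover $f^nL$. Therefore
\[
m(L\cap f^{-n}G)\le\sum_{z\in Z}m\big(f^{-n}(G\cap D(z,r))\big)\lesssim\sum_{z\in Z}a_n(z)\,p(G)\lesssim p(G).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}

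Fix a disc $L$ of radius $r$, and let $m_L=m|_L/m(L)$. Since $\Lambda$ is compact, the averages $\frac1n\sum_{j=0}^{n-1}f^j_*m_L$ have a weak* limit point $\mu$, which is an invariant probability measure on $\Lambda$. The mass of an open set is lower semicontinuous under weak* convergence, so Lemma \ref{L:Main} gives
\begin{equation}\label{E:Open}
\mu(G)\lesssim p(G)\qquad\text{for every relatively open }G\subset\Lambda .
\end{equation}

\medskip
\noindent{\it Step 1: if $K\subset\Lambda$ is Borel and $p(K)=0$, then $\mu(K)=0$.}

By inner regularity we may take $K$ compact. Let $K_i$ be its open $1/i$-neighborhood in $\Lambda$. By \eqref{E:Open}, it suffices to show that $\inf_ip(K_i)=0$. Choose $x_i$ with $p(K_i)\le m(K_i\cap D(x_i,r))+1/i$, and pass to a subsequence along which $x_i\to x$.

Let $\varepsilon>0$. Since $m(K\cap D(x,r))=0$, we can cover $K\cap D(x,r)$ by open sets $O_1,O_2,\dots$ with $\sum_l(\diam O_l)^k<\varepsilon$. These sets also cover $K_i\cap D(x_i,r)$ for large $i$. Otherwise the uncovered points would accumulate at some $y\in K\setminus\bigcup_lO_l$, and lower semicontinuity would give $d(x,y)\le r$, a contradiction. So for large $i$, by \eqref{E:Volume},
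$$
m(K_i\cap D(x_i,r))\le\sum_lm(O_l\cap D(x_i,r))\lesssim\varepsilon .
$$
As $\varepsilon$ is arbitrary, $\inf_ip(K_i)=0$.

\medskip
\noindent{\it Step 2: $\mu$ is an SRB measure.}

Let $\cP$ be any measurable partition subordinate to the unstable manifolds. By Rokhlin's theorem \cite{Ro}, the conditional measures $\mu_x=\mu_x^{\cP}$ form a Borel family of probability measures on a Borel set $\Lambda_0$ of full measure. Each $\mu_x$ depends only on $\cP(x)$ and is carried by it, and $\mu=\int\mu_x\,d\mu(x)$. Shrinking $\Lambda_0$, we may assume that for every $x\in\Lambda_0$ there is $s\in(0,r]$ with $D(x,s)\subset\cP(x)\subset W^u(x)$.

Let $B(y,s)$ denote the open ball for the norm. For a probability measure $\nu$ on $\Lambda$ put
\begin{equation}\label{E:Singular}
N(\nu)=\Big\{y\in\Lambda:\ \sup_{s>0}s^{-k}\nu(B(y,s))=\infty\Big\}.
\end{equation}
This set is $m$-null, and $\nu\ll m$ as soon as $\nu(N(\nu))=0$ (Lemma \ref{L:Density}). Let
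$$
N=\{x\in\Lambda_0:\ x\in N(\mu_x)\}.
$$
This is a Borel set, because $x\mapsto\mu_x(B(x,s))$ is Borel and rational $s$ suffice in \eqref{E:Singular}. For $x\in\Lambda_0$, the sets $N$ and $N(\mu_x)$ agree on $\cP(x)\cap\Lambda_0$. In particular $N$ meets every atom in an $m$-null set.

An atom that meets $N\cap D(z,r)$ contains a disc of positive $m$-measure inside $D(z,2r)$. Since $m(D(z,2r))<\infty$, there are only countably many such atoms for each $z\in\Lambda$. Hence $p(N)=0$, and $\mu(N)=0$ by Step 1.

For $\mu$-a.e.\ $x$ we now have $\mu_x(N)=0$ and $\mu_x(\Lambda_0)=1$. Thus $\mu_x(N(\mu_x))=0$, and so $\mu_x\ll m$. Finally, Lemmas \ref{L:Discs}(3) and \ref{L:Main} cover $W^u(x)$ by countably many discs of radius $r$, and on each of them $m$ is equivalent to ${\rm Leb}_x$ by \eqref{E:Volume}. Therefore $\mu_x\ll{\rm Leb}_x$. \qed

\begin{remark}
The proof uses neither the separability of $\X$ nor the injectivity of $Df_x$ on $E^{cs}_x$. It also works when $Df$ is only $\alpha$-H\"older near $\Lambda$. One replaces $Ms$ by $Ms^\alpha$ in \eqref{E:Remainder} and takes $\delta$ smaller, and the factors $1\pm\theta^j$ in Lemma \ref{L:Distortion} become $1\pm\theta^{\alpha j}$. On the other hand, the argument of \cite{LLL2} also yields two-sided bounds for the conditional densities in a box. These are not part of the theorem, and we do not derive them.
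\end{remark}

\appendix

\section{Hausdorff Measure in Normed Spaces}\label{S:Appendix}

The material here is standard; see \cite[Section 2.10]{F}. For a subset $S$ of a normed space,
$$
m(S)=\lim_{\varepsilon\to0}\ \inf\Big\{\sum_{l=1}^\infty(\diam S_l)^k:\ S\subset\bigcup_lS_l,\ \diam S_l\le\varepsilon\Big\}.
$$
This outer measure is a measure on Borel sets, and it has the following properties.
\begin{itemize}
\item[H1)] If $g$ is $c$-Lipschitz on $S$, then $m(gS)\le c^km(S)$.
\item[H2)] On a $k$-dimensional subspace, $m$ is a Haar measure, and a ball of radius $s$ has measure comparable to $s^k$, with constants depending only on $k$. A linear isomorphism between two such subspaces multiplies $m$ by a positive constant.
\end{itemize}
H1) is immediate from the definition. By John's theorem, a $k$-dimensional normed space is linearly $\sqrt k$-bi-Lipschitz to Euclidean $\mathbb R^k$, where $m$ is a multiple of Lebesgue measure. So H2) follows from H1), translation invariance and the uniqueness of Haar measure.

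\begin{lemma}\label{L:Density}
Let $\nu$ be a Borel probability measure on $\Lambda$, and let $N(\nu)$ be as in \eqref{E:Singular}. Then $m(N(\nu))=0$. If $\nu(N(\nu))=0$, then $\nu\ll m$.
\end{lemma}

\begin{proof}
Let $t>0$. Each point of $N(\nu)$ is the center of a ball with $\nu(B(y,s))>ts^k$, which forces $s<t^{-1/k}$. By the basic covering lemma \cite[Theorem 1.2]{H}, any family of balls of bounded radii in a metric space has a disjoint subfamily whose fivefold enlargements cover its union. Here the subfamily is countable, and its radii satisfy $\sum_l(10s_l)^k\le10^k/t$. Letting $t\to\infty$ gives $m(N(\nu))=0$.

The complement of $N(\nu)$ is the union, over $t\in\mathbb N$, of the closed sets
$$F_t=\{y\in\Lambda:\nu(B(y,s))\le ts^k\text{ for all }s>0\}.$$
Any set $S$ that meets $F_t$ satisfies $\nu(\overline S)\le t(\diam S)^k$. Summing over covers gives $\nu(G\cap F_t)\le t\,m(G)$ for Borel $G$, and the second assertion follows.
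\end{proof}

\end{document}
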